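\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rr}{\mathbf{r}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finitely generated graph monoids]{A short proof of the Ara--Pardo characterization of finitely generated graph monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06F05, Secondary 16D70, 20M14}
\keywords{Refinement monoid, graph monoid, free prime, presentation.}

\begin{abstract}
Ara and Pardo determined which finitely generated conical refinement monoids are monoids of row-finite graphs. We give a short, elementary and self-contained proof of their theorem. It rests on the observation that such a monoid is presented, on any minimal generating set, by relations of the form $p=p+a$.
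\end{abstract}

\maketitle

\section{Introduction}

The finitely generated projective modules over a von Neumann regular ring $R$, taken up to isomorphism, form a conical refinement monoid $\mathcal V(R)$ under direct sum. Goodearl's realization problem \cite{Good} asks which monoids arise in this way. Directed graphs supply many of them.

\begin{theor}[{\cite[Theorems 4.2 and 4.4]{AB}}]\label{thm:AB}
Over any field, the monoid $M(E)$ of a row-finite graph $E$ is isomorphic to $\mathcal V(R)$ for a von Neumann regular algebra $R$, possibly without unit.
\end{theor}

One would therefore like to recognize graph monoids. Ara, Perera and Wehrung \cite{APW} did so among the finitely generated antisymmetric refinement monoids. Ara and Pardo \cite[Theorem 5.6]{AP17} then settled the general finitely generated case: the criterion is that a certain group homomorphism attached to each free prime be an \emph{almost isomorphism}.

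Their proof starts from the description of primely generated refinement monoids by $I$-systems \cite{AP16}. Necessity is obtained from Leavitt path algebras and the connecting map from $K_1$ to $K_0$. For sufficiency, the groups of the $I$-system are decomposed into cyclic factors, the maps between them are encoded in edges, and the graph is assembled one prime at a time. Later work extends the construction to separated graphs \cite{ABP}, which led to the realization of all finitely generated conical refinement monoids \cite{ABP2}. The recent monograph \cite{ABCPV} treats a larger class of monoids, using graphs of Szyma\'nski \cite{Szy} for the regular primes, and characterizes the regular graph monoids. The constructions in \cite{ABP} and \cite{ABCPV} also pass through $I$-systems.

In this paper we prove the full theorem of Ara and Pardo (Theorem \ref{thm:main}) from the refinement axiom and the definition of $M(E)$. The main point is that a finitely generated conical refinement monoid is presented, on a minimal generating set, by relations $p=p+a$ (Proposition \ref{prop:pres}). These already look like graph relations, except that a graph allows only one relation at each vertex. At a regular generator, one fixed pattern of auxiliary vertices makes room for all the relations. At a free generator, the Ara--Pardo condition says that one relation is enough. For necessity we follow a single path in the graph. The argument needs no structure theorem, algebras or K-theory, and never computes the groups attached to the primes.

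Several ingredients are known. Lemmas \ref{lem:cancel} and \ref{lem:gen} are special cases of results of Brookfield \cite{Brook}, and Lemma \ref{lem:confl} is due to Ara, Moreno and Pardo \cite{AMP}; we include their short proofs. Comparing two words through a refinement matrix is a standard device (see \cite[Section 2-1]{GW}), and a related presentation, on all the archimedean components of primes, follows from \cite[Corollary 1.6 and Theorem 2.7]{AP16}. The general shape of our graph, with one vertex for a free prime and an infinite strongly connected piece for a regular prime, is taken from \cite{AP17}. The use of infinitely many vertices to accommodate extra relations also appears in \cite{Szy} and \cite{APW}.

Section \ref{sec:prel} fixes notation and proves two standard lemmas. Section \ref{sec:pres} gives the presentation, and Section \ref{sec:main} states and proves the theorem. Section \ref{sec:rem} records some by-products.

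\section{Preliminaries}\label{sec:prel}

\subsection{Basics on commutative monoids}
Monoids are commutative, and $\Z^+=\{0,1,2,\dots\}$. A monoid $M$ is \emph{conical} if $a+b=0$ forces $a=b=0$. It is a \emph{refinement monoid} if, whenever $\sum_i a_i=\sum_j b_j$ with both sums finite and nonempty, there are $z_{ij}\in M$ with $a_i=\sum_j z_{ij}$ and $b_j=\sum_i z_{ij}$. (By induction this is equivalent to the usual condition on sums of two terms.)

We write $a\le b$ if $a$ is a summand of $b$, $a\equiv b$ if $a\le b\le a$, and $a<b$ if $a\le b$ and $b\not\le a$. An \emph{order-ideal} is a submonoid $N$ closed under summands. An \emph{order-unit} of $N$ is an element $u\in N$ such that every element of $N$ lies below a multiple of $u$. The Grothendieck group of a semigroup $S$ is denoted by $G(S)$. Two elements $a,b\in S$ have the same image in $G(S)$ exactly when $a+z=b+z$ for some $z\in S$.

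We say that $y$ \emph{absorbs} $a$ if $y+a=y$, and we put
\[
A(y)=\{a\in M: y+a=y\},\qquad N(y)=\{b\in M: y+b\le y\}.
\]
The following facts are immediate and will be used freely.
\begin{itemize}
\item If $y\le y'$, then $A(y)\subseteq A(y')$.
\item $A(y)$ is a submonoid, and if it contains $a$ and $a+b$, then it contains $b$.
\item $N(y)$ is the set of summands of elements of $A(y)$, so it is an order-ideal.
\end{itemize}
If $M$ is finitely generated, then $A(y)$ contains an order-unit of $N(y)$. Indeed, $N(y)$ is generated by the generators of $M$ that it contains, and their sum is a summand of an element of $A(y)$.

Elements of the free commutative monoid $\F(X)$ on a set $X$ are called \emph{words}, and the elements of $X$ occurring in a word are its \emph{letters}.

\subsection{Primes}
A non-invertible element $p$ is \emph{prime} if $p\le a+b$ implies $p\le a$ or $p\le b$. It is \emph{regular} if $2p\le p$, and \emph{free} if $np\le mp$ implies $n\le m$.

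\begin{lem}[cf.\ \cite{Brook}]\label{lem:cancel}
Let $p$ be a prime in a refinement monoid. If $p\le y$, $p\le z$ and $kp+y=kp+z$ for some $k\in\Z^+$, then $y=z$. Consequently, $p$ is either free or regular.
\end{lem}

\begin{proof}
By induction we may take $k=1$. Refinement gives
\[
p=c+s=c+t,\qquad y=t+d,\qquad z=s+d.
\]
If $p\le d$, then $y=z$ because $p+t=c+s+t=p+s$. Otherwise primality gives $s=p+s'$ and $t=p+t'$ for some $s',t'$. Then $p$ absorbs $c+s'$ and $c+t'$, so $s=p+c+s'+t'=t$, and again $y=z$.

If $p$ is not free, then $(m+1)p+c=mp$ for some $m$ and $c$, and $m\ge1$ since $p$ is not invertible. Cancelling $(m-1)p$ gives $2p+c=p$.
\end{proof}

\subsection{Graph monoids}
Graphs are directed, countable and row-finite. For a vertex $v\in E^0$ of a graph $E$, let $\rr(v)\in\F(E^0)$ be the sum of the ranges of the edges leaving $v$. The \emph{graph monoid} is $M(E)=\F(E^0)/{\sim}$, where $\sim$ is the congruence generated by $v\sim\rr(v)$ for all $v$ that are not sinks. Placing a loop at each sink does not change $M(E)$, so we assume that there are no sinks. A graph is then specified by a countable set of vertices and a nonempty word $\rr(v)$ for each of them.

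We write $[\alpha]$ for the class of a word $\alpha$. If there is a path from $v$ to $w$, then $[w]\le[v]$. A \emph{step} replaces one occurrence of a letter $v$ in a word by $\rr(v)$. A \emph{descendant} of a word is obtained from it by finitely many steps, possibly none.

\begin{lem}[{\cite[Lemma 4.3]{AMP}}]\label{lem:confl}
If $\alpha\sim\beta$, then $\alpha$ and $\beta$ have a common descendant.
\end{lem}

\begin{proof}
Two steps from the same word either give the same result or expand different vertices. In the second case they commute, so one further step on each side gives a common word. Filling in a rectangular grid with such squares shows that any two descendants of a word have a common descendant. Hence having a common descendant is a transitive relation. It is therefore a congruence, and it contains the pairs $(v,\rr(v))$.
\end{proof}

\section{Presenting finitely generated refinement monoids}\label{sec:pres}

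For the rest of the paper, $M$ is a finitely generated conical refinement monoid. Fix a finite generating set $X$ of $M$ that is minimal under inclusion, and let $\pi\colon\F(X)\to M$ be the evaluation map. Minimality says precisely that
\begin{equation}\label{eq:min}
\text{if $p\in X$ and $\pi(\alpha)=p$, then $p$ is a letter of $\alpha$.}
\end{equation}

\begin{lem}[cf.\ {\cite[Corollary 6.8]{Brook}}]\label{lem:gen}
Every $p\in X$ is prime.
\end{lem}

\begin{proof}
By \eqref{eq:min} we have $p\ne0$, so $p$ is not invertible. If $p\le a+b$, then refinement gives $p=\pi(\alpha)+\pi(\beta)$ for words $\alpha,\beta$ with $\pi(\alpha)\le a$ and $\pi(\beta)\le b$. By \eqref{eq:min}, $p$ is a letter of $\alpha$ or of $\beta$.
\end{proof}

For $p\in X$, let
\[
W_p=\{\alpha\in\F(X): p+\pi(\alpha)=p\}.
\]
Given a congruence $\sim$ on $\F(X)$, we say that $p$ is \emph{settled} if $p+\alpha\sim p$ for all $\alpha\in W_p$.

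\begin{prop}\label{prop:pres}
Let $\sim$ be a congruence on $\F(X)$. If $\pi(\alpha)=\pi(\beta)$ and all letters of $\alpha$ and $\beta$ are settled, then $\alpha\sim\beta$. In particular, $M$ is presented by the generators $X$ and the relations $p=p+\gamma$, for $p\in X$ and $\gamma\in W_p$.
\end{prop}

\begin{proof}
Since $M$ is conical and $0\notin X$, if one of the two words is empty then so is the other. Otherwise write $\alpha=\sum_i p_i$ and $\beta=\sum_j q_j$ with $p_i,q_j\in X$. By refinement there are words $\zeta_{ij}$ such that
\[
\pi\Big(\sum_j\zeta_{ij}\Big)=p_i,\qquad \pi\Big(\sum_i\zeta_{ij}\Big)=q_j.
\]
By \eqref{eq:min}, $\sum_j\zeta_{ij}=p_i+\gamma_i$ for a word $\gamma_i$, which then lies in $W_{p_i}$. Thus $\sum_j\zeta_{ij}\sim p_i$, and likewise $\sum_i\zeta_{ij}\sim q_j$. Adding, we get $\alpha\sim\sum_{i,j}\zeta_{ij}\sim\beta$.
\end{proof}

\section{Representing finitely generated refinement monoids}\label{sec:main}

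We first set up the Ara--Pardo condition. Let $p$ be a free prime of $M$. Then
\begin{equation}\label{eq:N}
N(p)=\{b\in M: b<p\}.
\end{equation}
Indeed, if $p+b\le p$, then $b\le p$, while $p\le b$ would give $2p\le p$. Conversely, if $p=b+c$ and $p\not\le b$, then $p\le c$, so $p+b\le p$. By Lemma \ref{lem:gen}, $N(p)$ is thus the order-ideal generated by the primes $q<p$.

Let $U_p$ be the semigroup of order-units of $N(p)$, and let
\[
M_p=\{z\in M: p\le z\le kp\text{ for some }k\}
\]
be the archimedean component of $p$. The map $b\mapsto(p+b)-p$ from $N(p)$ to $G(M_p)$ is additive. Its image $G_p$ is a group, because $A(p)$ is sent to $0$ and every $b\in N(p)$ is a summand of an element of $A(p)$. Let $\varphi_p\colon U_p\to G_p$ be the restriction of this map.

\begin{defi}[{\cite[Definitions 5.2 and 5.5]{AP17}}]
The induced homomorphism $G(\varphi_p)\colon G(U_p)\to G_p$ is an \emph{almost isomorphism} if it is surjective and its kernel is generated by a \emph{strictly positive} element, that is, by the image of an element of $U_p$.
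\end{defi}

In \cite{AP17}, $U_p$ and $G(U_p)$ are written $M_{J_p}$ and $\widetilde G_{J_p}$, where $J_p$ is the poset of primes strictly below $p$. They are introduced there inside the $I$-system model of $M$, in which $M_{J_p}$ is the component formed by the elements that dominate the primes in $J_p$ and no others. These elements are exactly the order-units of $N(p)$.

The equivalence of (a) and (b) below is the theorem of Ara and Pardo. Condition (c) is the form in which we use (b).

\begin{theor}\label{thm:main}
For a finitely generated conical refinement monoid $M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is isomorphic to the monoid of a countable row-finite graph.
\item[(b)] For every free prime $p$, the map $G(\varphi_p)$ is an almost isomorphism.
\item[(c)] For every free prime $p$, there is $x\in A(p)$ such that
\begin{equation}\label{eq:star}
\text{each $a\in A(p)$ satisfies $a+mx=nx$ for some $m,n\in\Z^+$.}
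\end{equation}
\end{enumerate}
\end{theor}

\begin{exem}
In the refinement monoid $\langle p,a,b\mid p=p+a=p+b\rangle$, the prime $p$ is free and $A(p)=(\Z^+)^2$. Since $\Z^2$ is not cyclic, (c) fails, and this is not a graph monoid, as was first shown in \cite{APW}. On the other hand, (c) is vacuous when $M$ has no free primes, which gives the regular case \cite[Theorem 3.6]{AP17}.
\end{exem}

We check that (b) and (c) say the same thing, and then prove necessity and sufficiency.

\begin{lem}
Conditions {\rm(b)} and {\rm(c)} are equivalent.
\end{lem}

\begin{proof}
Fix a free prime $p$. The semigroup $U_p$ is nonempty and $U_p+N(p)\subseteq U_p$, so the inclusion identifies $G(U_p)$ with $G(N(p))$. Write $\bar b$ for the image of $b\in N(p)$ in this group. Then $G(\varphi_p)(\bar b)=(p+b)-p$, so $G(\varphi_p)$ is always surjective. Moreover, $\bar b-\bar c$ lies in its kernel if and only if $p+b+z=p+c+z$ for some $z\in M_p$. As $z\le kp$ for some $k$, Lemma \ref{lem:cancel} gives
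\begin{equation}\label{eq:ker}
\bar b-\bar c\in\ker G(\varphi_p)\iff p+b=p+c.
\end{equation}

Suppose that the kernel is generated by $\bar x$, with $x\in U_p$. Then $x\in A(p)$ by \eqref{eq:ker}. If $a\in A(p)$, then $\bar a\in\Z\bar x$, so $a+mx+z=nx+z$ for some $m,n\in\Z^+$ and $z\in N(p)$. Since $z\le kx$ for some $k$, we get $a+(m+k)x=(n+k)x$.

Conversely, let $x\in A(p)$ satisfy \eqref{eq:star}. Every element of $A(p)$, and hence of $N(p)$, lies below a multiple of $x$. So $x\in U_p$, and $\bar x$ is in the kernel. Given $\bar b-\bar c$ in the kernel, choose $d\in N(p)$ with $b+d\in A(p)$. Then $c+d\in A(p)$ by \eqref{eq:ker}. By \eqref{eq:star}, both $\bar b+\bar d$ and $\bar c+\bar d$ lie in $\Z\bar x$, and so does their difference.
\end{proof}

\begin{prop}\label{prop:nec}
Condition {\rm(a)} implies {\rm(c)}.
\end{prop}

\begin{proof}
Let $M=M(E)$ and let $p$ be a free prime. Call a vertex $v$ a \emph{top} vertex if $[v]\equiv p$. If $\gamma$ is a word with $[\gamma]\equiv p$, then by primality $\gamma=v+\beta$ for a letter $v$ with $p\le[v]$. It follows that $v$ is a top vertex and that $[\beta]\in N(p)$. By \eqref{eq:N}, a word whose class lies in $N(p)$ has no top letter, so this decomposition of $\gamma$ is unique.

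Applying this first to a word representing $p$, and then repeatedly to the words $\rr(v)$, we obtain top vertices $v_0,v_1,\dots$ with
\[
\rr(v_i)=v_{i+1}+\xi_i,\qquad [\xi_i]\in N(p).
\]
Each $v_i$ determines $v_{i+1}$ and $\xi_i$. After discarding an initial segment, we may therefore assume that the $v_i$ are all distinct or that the sequence is periodic. Put $s_k=[\xi_0+\dots+\xi_{k-1}]\in N(p)$, with $s_0=0$.

Let $a=[\alpha]\in A(p)$. Every descendant of $v_0+\alpha$ has the form $v_k+\beta$ with $[\beta]=a+s_k$: a step inside $\beta$ preserves $[\beta]$, and a step at $v_k$ increases $k$ by one. In the same way, every descendant of $v_0$ has the form $v_j+\beta'$ with $[\beta']=s_j$. Since $A([v_0])=A(p)$, we have $v_0+\alpha\sim v_0$. By Lemma \ref{lem:confl} and the uniqueness above, there are $j$ and $k$ such that
\begin{equation}\label{eq:meet}
v_j=v_k\qquad\text{and}\qquad a+s_k=s_j.
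\end{equation}

\emph{The $v_i$ are distinct.} Let $x\in A(p)$ be an order-unit of $N(p)$. In \eqref{eq:meet} we have $j=k$, so $s_k$ absorbs $a$. As $s_k\le nx$ for some $n$, we get $a+nx=nx$.

\emph{The sequence has least period $\ell$.} Let $x=s_\ell$. Then $[v_0]=[v_\ell]+x=[v_0]+x$, so $x\in A(p)$. In \eqref{eq:meet} we have $k=m\ell+i$ and $j=n\ell+i$ with the same $0\le i<\ell$, so $a+mx+s_i=nx+s_i$. As $s_i\le x$, we get $a+(m+1)x=(n+1)x$.

In both cases $x$ does not depend on $a$, so \eqref{eq:star} holds.
\end{proof}

\begin{rema}
The proof of \cite[Proposition 5.9]{AP17}, in its arXiv version, infers from the absence of sinks that a cycle is reached, which is the second case above. The first case does occur: the graph with $\rr(v_i)=v_{i+1}$ for $i\in\Z^+$ has neither sinks nor cycles, and its monoid is $\Z^+$. As we have just seen, the statement is unaffected.
\end{rema}

\begin{prop}\label{prop:suf}
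Condition {\rm(c)} implies {\rm(a)}.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:cancel} and \ref{lem:gen}, each $p\in X$ is a free or a regular prime. The vertices of our graph $E$ are the elements of $X$, together with a separate sequence of new vertices for each regular $p\in X$.

If $p\in X$ is free, choose $\xi_p\in W_p$ such that $x=\pi(\xi_p)$ satisfies \eqref{eq:star}, and set
\begin{equation}\label{eq:free}
\rr(p)=p+\xi_p.
\end{equation}
If $p\in X$ is regular, then $2p+c=p$ for some $c$, so some word in $W_p$ has $p$ as a letter. List all such words as $\alpha_1,\alpha_2,\dots$, take new vertices $t_1,t_2,\dots$, and set, for $n\ge1$,
\begin{equation}\label{eq:reg}
\begin{aligned}
\rr(p)&=p+t_1,\\
\rr(t_{2n})&=t_{2n}+t_n,\\
\rr(t_{2n-1})&=t_{2n-1}+t_{2n}+t_{2n+1}+\alpha_n.
\end{aligned}
\end{equation}
The even-numbered vertices will force all the $t_n$ to be absorbed, which leaves the odd-numbered ones available to carry the relations $\alpha_n$. The graph $E$ is countable and row-finite. Below, ``settled'' refers to the restriction to $\F(X)$ of the congruence $\sim$ defining $M(E)$.

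\smallskip
\emph{Step 1: $\pi$ induces a surjective homomorphism $\rho\colon M(E)\to M$.}
Let $p\in X$ be regular. Each $\pi(\alpha_n)$ lies above $p$ and is absorbed by $p$, so these elements absorb one another and themselves. They are therefore all equal to one element $e$, with $2e=e$ and $p+e=p$. Extend $\pi$ by sending every $t_n$ attached to $p$ to $e$. The relations given by \eqref{eq:free} and \eqref{eq:reg} then hold in $M$.

\smallskip
\emph{Step 2: each regular $p\in X$ is settled, and $t_n\sim\alpha_1$ for all $n$.}
By the first and third lines of \eqref{eq:reg}, there is a path from $p$ to every $t_n$. There is also a path back, since $t_{2n}$ has an edge to $t_n$ and each odd-numbered vertex has an edge to $p$. Hence $[p],[t_1],[t_2],\dots$ all absorb the same elements of $M(E)$. By the second line of \eqref{eq:reg} they absorb every $[t_n]$, and then by the third line they absorb every $[\alpha_n]$.

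If $\alpha\in W_p$, then $\alpha+\alpha_1$ is one of the $\alpha_n$. So $[p]$ absorbs $[\alpha+\alpha_1]$ and $[\alpha_1]$, and hence $[\alpha]$. Thus $p$ is settled. Finally, $[t_n]$ absorbs $[\alpha_1]$, and $[\alpha_1]$ absorbs $[t_n]$ because $[p]\le[\alpha_1]$. So $t_n\sim t_n+\alpha_1\sim\alpha_1$.

\smallskip
\emph{Step 3: every $p\in X$ is settled.}
We use induction along the strict order $<$ of $M$ on the finite set $X$. By Step 2 we may assume that $p$ is free. Let $\alpha\in W_p$. By \eqref{eq:star},
\[
\pi(\alpha+m\xi_p)=\pi(n\xi_p)\qquad\text{for some }m,n\in\Z^+.
\]
All letters of these two words lie in $N(p)$, so they are settled, by \eqref{eq:N} and the induction hypothesis. Proposition \ref{prop:pres} gives $\alpha+m\xi_p\sim n\xi_p$, and \eqref{eq:free} yields
\[
p+\alpha\sim p+\alpha+m\xi_p\sim p+n\xi_p\sim p.
\]

\smallskip
By Step 2, every element of $M(E)$ is the class of a word in $\F(X)$. By Step 3 and Proposition \ref{prop:pres}, two such words with the same image in $M$ have the same class. Hence $\rho$ is an isomorphism.
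\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Concluding remarks}\label{sec:rem}

Proposition \ref{prop:nec} makes no use of the countability of $E$, so uncountable row-finite graphs produce no further finitely generated monoids.

The graph in Proposition \ref{prop:suf} is infinite only at the regular generators. Thus a finitely generated graph monoid without regular primes is the monoid of a finite graph whose vertices form any prescribed minimal generating set, and whose only cycles are loops, one at each vertex. Infinite graphs cannot be avoided in general: the monoid $\Z^+\cup\{\infty\}$ satisfies (c), but it is not the monoid of a finite graph \cite[Theorem 6.1]{APW}.

Together with Theorem \ref{thm:AB}, Proposition \ref{prop:suf} realizes every monoid satisfying (c) by a von Neumann regular algebra over any field, which recovers \cite[Corollary 5.7]{AP17}. For the remaining finitely generated conical refinement monoids, realization is provided by the separated graph methods of \cite{ABP,ABP2}.

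\end{document}
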